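\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\OL}{\ensuremath{\mathsf{OL}}}
\newcommand{\OLf}{\ensuremath{\mathsf{OL}_{\mathrm f}}}
\newcommand{\pOLf}{\ensuremath{\mathsf{OL}_{\mathrm f}^0}}
\newcommand{\up}[2]{{}\vdash {#1}\Uparrow{#2}}
\newcommand{\dn}[2]{{}\vdash {#1}\Downarrow{#2}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Dn}{\operatorname{Down}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\orth}{\mathrel{\#}}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;{#3}}
\newcommand{\side}[1]{[\mathrm{#1}]\;}
\newcommand{\ua}{{\Uparrow}}
\newcommand{\da}{{\Downarrow}}
\newcommand{\cw}{\mathit{cw}}
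\newcommand{\ax}{\mathit{ax}}
\newcommand{\ex}{\mathit{ex}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\vcut}{v\text{-}\mathit{cut}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\system}[2]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.98\textwidth}#1 #2\end{minipage}}\par\medskip}

\title{A Short Semantic Proof of Focusing in Orthologic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Laurent's focused sequent calculus \OLf{} is complete for \emph{orthologic}. Focused provability defines an orthogonality relation between formulas, and two inductions on formulas show that whatever holds in the associated ortholattice has a focused proof. The argument needs no auxiliary calculus, no cut elimination and no axiom expansion. The completeness of Laurent's two other systems and the admissibility of all his cut rules follow from it, as do counter-models with linearly many points.
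\end{abstract}

Orthologic describes the inequalities which hold in all ortholattices. O.~Laurent~\cite{laurent} has given it a one-sided sequent calculus \OL{} and two calculi \pOLf{} and \OLf{} which obey the focusing discipline of J.-M.~Andreoli~\cite{andreoli}. His main result is that the focused calculi are sound and complete and admit cut. The difficulty lies in the restrictions which make them useful: \OLf{} has no exchange rule and no general axiom, and a disjunction can be contracted or decomposed only at prescribed moments.

The proof in~\cite{laurent}, which is the only one we know for these systems, is a chain of translations. It starts from J.~Schulte M\"onting's complete cut-free calculus~\cite{schulte} and passes through \OL{} and \pOLf{} before reaching \OLf. The step from \OL{} to \pOLf{} rests on the admissibility of ten cut rules, five of them treated by a simultaneous lexicographic induction. It also needs axiom expansion and lemmas on exchange, disjunction and contraction. The step from \pOLf{} to \OLf{} is a further simultaneous induction, over four kinds of sequents. General syntactic methods for focusing likewise go through cut admissibility and axiom expansion~\cite{simmons}, or permute the rules of a proof which is already cut-free~\cite{millersaurin}. Even without focusing, syntactic cut elimination for orthologic involves a long case analysis in which contraction needs special care, as the formalisation by S.~Guilloud and C.~Pit-Claudel shows~\cite{gpc}.

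We go directly from validity in ortholattices to provability in \OLf, the most constrained of the three systems. The formulas which may stand on the left of a focused sequent are taken as the points of a model, two of them being orthogonal when focusing on one succeeds in the presence of the other. The formulas orthogonal to themselves are exactly those to which the contraction rules of \OLf{} apply, and we delete them from the model. Each rule of \OLf{} is then called upon once in the argument, and no derivation is ever transformed.

The method has a history. Ortholattices of closed sets are due to G.~Birkhoff~\cite{birkhoff} and underlie R.~Goldblatt's semantics of orthologic~\cite{goldblatt}; deleting self-orthogonal points is the analogue of keeping only consistent theories in his canonical model. Building a model out of \emph{cut-free} provability, and proving inclusions rather than equalities between truth and provability, is the technique of M.~Okada~\cite{okada}. G.~Greco et al.~\cite{greco} develop it for display calculi of lattice-based logics, orthologic included, without focusing. The closest work in method is that of A.~Bastenhof~\cite{bastenhof}, who obtains focusing from syntactic phase models for classical non-associative Lambek calculi. These have neither contraction nor weakening, and his proof goes through a polarised calculus and synthetic rules. Our contribution is a model and an invariant (Lemma~\ref{lemadeq}) which fit the rules of \OLf{} as they stand, restricted contraction included.

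\bigskip

Section~\ref{secframes} contains the little lattice theory we need, and Section~\ref{secol} presents \OL{} with its soundness. In Section~\ref{secfoc}, we prove the completeness of \OLf{} (Theorem~\ref{thmcomp}), and deduce the equivalence of the three systems (Theorem~\ref{thmequiv}) and cut elimination (Theorem~\ref{thmcut}). Section~\ref{seccounter} reads counter-models off the same construction. No result from the works cited above is assumed in the proofs.

\section{Ortholattices and Orthoframes}\label{secframes}

\begin{defi}[Ortholattice]
A lattice with bounds $\bot$ and $\top$ and a unary operation $\neg$ is an \emph{ortholattice} if, for all $p$ and $q$, we have $\neg\neg p=p$ and $p\vee\neg p=\top$, and $p\leq q$ implies $\neg q\leq\neg p$.
\end{defi}

Such a negation satisfies De Morgan's laws, so nothing is lost by considering only formulas in which it is applied to variables:
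\[
 A ::= X \mid \neg X \mid \top \mid \bot \mid A\wedge A \mid A\vee A .
\]
We regard both $X$ and $\neg X$ as atomic. The formula $\neg A$ is obtained from $A$ by swapping $X$ with $\neg X$, $\top$ with $\bot$, and $\wedge$ with $\vee$. A valuation of the variables in an ortholattice gives each formula a value $\sem A$, and $\sem{\neg A}=\neg\sem A$.

\begin{defi}[Validity]
A pair of formulas $(A,B)$ is \emph{valid} if $\neg\sem A\leq\sem B$ for every valuation in every ortholattice.
\end{defi}

Thus $A\leq B$ is a law of orthologic exactly when $(\neg A,B)$ is valid. Validity is symmetric in the two formulas, and transitivity of the order gives:
\begin{equation}\label{eqtrans}
 \text{if $(A,B)$ and $(\neg B,C)$ are valid, then $(A,C)$ is valid.}
\end{equation}

\begin{defi}[Orthoframe]
An \emph{orthoframe} is a set $W$ of \emph{points} with a symmetric and irreflexive relation $\orth$. For $U\subseteq W$, we put $U^\perp=\{P\in W\mid P\orth Q\text{ for all }Q\in U\}$, and we call $U$ \emph{closed} if $U=U^\pp$.
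\end{defi}

\begin{lem}[Closed Sets~\cite{birkhoff}]\label{lemclosed}
In an orthoframe, $U\mapsto U^\perp$ reverses inclusion, $U\subseteq U^\pp$ and $U^{\perp\perp\perp}=U^\perp$. The closed sets, ordered by inclusion, form an ortholattice with bounds $\emptyset$ and $W$, meet $U\cap V$, join $(U\cup V)^\pp$ and negation $U^\perp$.
\end{lem}

\begin{proof}
The first property is immediate, the second comes from symmetry, and together they give the third. Hence $U\mapsto U^\pp$ is a closure operator. Its closed sets form a lattice with the stated meet and join, on which $U\mapsto U^\perp$ is an order-reversing involution. Irreflexivity gives $U\cap U^\perp=\emptyset$ for every $U$. So $\emptyset=W^\perp$ is closed, and $(U\cup U^\perp)^\pp=(U^\perp\cap U^\pp)^\perp=W$.
\end{proof}

\section{One-Sided Sequents}\label{secol}

The three calculi of this paper are those of~\cite{laurent}. Each of their sequents contains two formulas, and we call it \emph{valid} if these form a valid pair. Here is the unfocused calculus.

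\system{\OL}{
\begin{gather*}
 \rul{}{\vdash\neg A,A}{\ax}\qquad\qquad
 \rul{\vdash A,B}{\vdash B,A}{\ex}\qquad\qquad
 \rul{\vdash A,A}{\vdash A,B}{\cw}
\\[1.5ex]
 \rul{\vdash A_i,C}{\vdash A_1\vee A_2,C}{\vee_i}\qquad\qquad
 \rul{\vdash A,C\qquad\vdash B,C}{\vdash A\wedge B,C}{\wedge}\qquad\qquad
 \rul{}{\vdash\top,C}{\top}
\end{gather*}}

\begin{prop}[Soundness of \OL]\label{propsound}
Every sequent provable in \OL{} is valid.
\end{prop}

\begin{proof}
Fix a valuation, and write $a$, $b$, $c$ for the values of $A$, $B$, $C$. The rule $(\ax)$ says $a\leq a$, and $(\ex)$ is the symmetry of validity. If we read ${}\vdash A,C$ as $\neg c\leq a$, the rules of the second line are properties of joins, meets and $\top$. For $(\cw)$, from $\neg a\leq a$ we get $a=a\vee\neg a=\top$, so $\neg a=\bot\leq b$.
\end{proof}

\section{Focused Sequents}\label{secfoc}

Variables, $\bot$ and disjunctions are called \emph{synchronous}, and all other formulas \emph{asynchronous}. We say that a formula is \emph{storable} if it is synchronous or a negated variable, that is, if it is neither $\top$ nor a conjunction. Side conditions of rules always bear on the formula named $A$: we write [s], [a] and [st] to require that it be synchronous, asynchronous and storable respectively.

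\subsection{The System \texorpdfstring{\OLf}{OLf}}

Sequents have one of the shapes $\up{}{A,B}$, $\up AB$ and $\dn AB$. In the last one, $B$ is the formula under focus.

\system{\OLf}{
\begin{gather*}
 \rul{\up{}{A,C}\qquad\up{}{B,C}}{\up{}{A\wedge B,C}}{\ua{\wedge}}\qquad
 \rul{}{\up{}{\top,C}}{\ua\top}\qquad
 \rul{\up AC}{\up{}{A,C}}{\ua\RR}
\\[1.5ex]
 \rul{\up CA\qquad\up CB}{\up C{A\wedge B}}{{\wedge}\ua}\qquad\qquad
 \side{st}\rul{}{\up A\top}{\top\ua}
\\[1.5ex]
 \rul{}{\dn{\neg X}X}{\ax_v}\qquad\quad
 \rul{\dn C{A_i}}{\dn C{A_1\vee A_2}}{\vee_i}\qquad\quad
 \side{a}\rul{\up CA}{\dn CA}{\RR\da}
\\[3ex]
 \side{s}\rul{\dn CA}{\up AC}{\DD_1}\qquad\qquad
 \side{s}\rul{\dn CA}{\up CA}{\DD_2}
\\[1.5ex]
 \rul{\dn{B\vee C}{B\vee C}}{\up{}{B\vee C,A}}{\ua\cw}\qquad\qquad
 \side{st}\rul{\dn{B\vee C}{B\vee C}}{\up A{B\vee C}}{\cw\ua}
\end{gather*}}

In Sections~\ref{secmodel} and~\ref{seccomp}, ``provable'' means provable in \OLf.

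\subsection{An Orthoframe of Formulas}\label{secmodel}

Fix a set $S$ of formulas closed under sub-formulas. The set of all formulas will do until Section~\ref{seccounter}.

\begin{defi}[Syntactic Model]\label{defmodel}
Let $W$ consist of the storable formulas of $S$, except the disjunctions $D$ such that $\dn DD$ is provable. For any formula $A$, let
\[
 \Dn(A)=\{P\in W\mid \dn PA\text{ is provable}\},\qquad
 \Up(A)=\{P\in W\mid \up PA\text{ is provable}\}.
\]
For $P,Q\in W$, we put $P\orth Q$ if
\[
 \text{$Q$ is synchronous and $P\in\Dn(Q)$,}\qquad\text{or}\qquad
 \text{$P$ is synchronous and $Q\in\Dn(P)$.}
\]
This relation is symmetric. It is irreflexive, since no rule concludes $\dn XX$ or $\dn\bot\bot$, and the offending disjunctions have been left out of $W$. The \emph{syntactic model} over $S$ is the ortholattice of closed sets of this orthoframe, with the valuation $\sem X=\Dn(X)^\pp$.
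\end{defi}

\begin{lem}[Adequacy]\label{lemadeq}
In the syntactic model, every $A\in S$ satisfies:
\[
 \textup{(i)}\ \ \sem A\subseteq\Dn(A)^\pp;\qquad\quad
 \textup{(ii)}\ \ \text{if $A\in W$, then $A\in\sem A^\perp$};\qquad\quad
 \textup{(iii)}\ \ \sem A\subseteq\Up(A).
\]
\end{lem}

\begin{proof}
We first observe that each property implies the next one, cyclically, for a suitable class of formulas.
\begin{itemize}
\item \emph{For $A$ synchronous, \textup{(i)} implies \textup{(ii)}.} If $A\in W$, the definition of $\orth$ gives $A\in\Dn(A)^\perp$, and $\Dn(A)^\perp=\Dn(A)^{\perp\perp\perp}\subseteq\sem A^\perp$ by (i).
\item \emph{For $A$ storable, \textup{(ii)} implies \textup{(iii)}.} Let $P\in\sem A$. If $A\in W$, then $P\orth A$ by (ii), and $(\DD_2)$ or $(\DD_1)$ yields $\up PA$. If $A\notin W$, then $A$ is a disjunction with $\dn AA$ provable, and $(\cw\ua)$ yields $\up PA$.
\item \emph{For $A$ asynchronous, \textup{(iii)} implies \textup{(i)}.} By $(\RR\da)$, we have $\Up(A)\subseteq\Dn(A)\subseteq\Dn(A)^\pp$.
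\end{itemize}
We now prove the three properties by induction on $A$. It is enough to check (i) for synchronous formulas, (ii) for negated variables, and (iii) for $\top$ and conjunctions, where (ii) is vacuous.
\begin{itemize}
\item For $X$ and $\bot$, (i) holds since $\sem X=\Dn(X)^\pp$ and $\sem\bot=\emptyset$.
\item For $A=A_1\vee A_2$, the induction hypothesis and $(\vee_i)$ give $\sem{A_i}\subseteq\Dn(A_i)^\pp\subseteq\Dn(A)^\pp$ for $i=1,2$. The last set is closed, so it contains the join $\sem A$.
\item For $\neg X$, the rule $(\ax_v)$ gives $\neg X\in\Dn(X)\subseteq\sem X=\sem{\neg X}^\perp$.
\item For $\top$, the rule $(\top\ua)$ gives $\Up(\top)=W$.
\item For $A=A_1\wedge A_2$, the induction hypothesis and $({\wedge}\ua)$ give $\sem A\subseteq\Up(A_1)\cap\Up(A_2)\subseteq\Up(A)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Completeness of \texorpdfstring{\OLf}{OLf}}\label{seccomp}

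\begin{thm}[Completeness of \OLf]\label{thmcomp}
If $A,B\in S$ and $\sem A^\perp\subseteq\sem B$ in the syntactic model over $S$, then $\up{}{A,B}$ is provable in \OLf. In particular, $\up{}{A,B}$ is provable in \OLf{} whenever $(A,B)$ is valid.
\end{thm}

\begin{proof}
By induction on $A$.
\begin{itemize}
\item If $A=\top$, we use $(\ua\top)$.
\item If $A=A_1\wedge A_2$, then $\sem{A_i}^\perp\subseteq\sem A^\perp\subseteq\sem B$ for $i=1,2$. We use the induction hypothesis and $(\ua{\wedge})$.
\item If $A$ is storable and not in $W$, it is a disjunction with $\dn AA$ provable, and we use $(\ua\cw)$.
\item If $A\in W$, Lemma~\ref{lemadeq} gives $A\in\sem A^\perp\subseteq\sem B\subseteq\Up(B)$. So $\up AB$ is provable, and we use $(\ua\RR)$.
\end{itemize}
For the last claim, take for $S$ the set of all formulas. The syntactic model is an ortholattice by Lemma~\ref{lemclosed}, so every valid pair satisfies the hypothesis.
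\end{proof}

This ends the completeness proof. The rest of the section derives from it the other completeness and cut-elimination statements of~\cite{laurent}.

\subsection{The System \texorpdfstring{\pOLf}{OLf0}}

This variant has a fourth shape of sequent, $\up{A,B}{}$. It shares the first three lines of rules of \OLf, and replaces $(\DD_1)$, $(\DD_2)$, $(\ua\cw)$ and $(\cw\ua)$ by the rules below. (The superscript in $\DD_i^0$ is added to keep the names apart.)

\system{\pOLf{} (specific rules)}{
\begin{gather*}
 \rul{\up{C,A}{}}{\up CA}{\RR\ua}\qquad\quad
 \side{s}\rul{\dn CA}{\up{A,C}{}}{\DD_1^0}\qquad\quad
 \side{s}\rul{\dn CA}{\up{C,A}{}}{\DD_2^0}
\\[1.5ex]
 \side{st}\rul{\up{C,C}{}}{\up{C,A}{}}{\cw_1}\qquad\qquad
 \side{st}\rul{\up{C,C}{}}{\up{A,C}{}}{\cw_2}
\end{gather*}}

\begin{prop}[Soundness of the Focused Systems]\label{properase}
If a sequent with formulas $A$ and $B$ is provable in \OLf{} or in \pOLf, then ${}\vdash A,B$ is provable in \OL, and so is valid.
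\end{prop}

\begin{proof}
Forget the arrows. Up to exchanges, every focused rule then either repeats its premise or is an instance of a rule of \OL. Validity follows from Proposition~\ref{propsound}.
\end{proof}

\begin{thm}[Soundness and Completeness]\label{thmequiv}
For any formulas $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $(A,B)$ is valid;
\item[\textup{(b)}] $\up{}{A,B}$ is provable in \OLf;
\item[\textup{(c)}] $\up{}{A,B}$ is provable in \pOLf;
\item[\textup{(d)}] ${}\vdash A,B$ is provable in \OL.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thmcomp} and Propositions~\ref{properase} and~\ref{propsound} give (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d)$\Rightarrow$(a). For (b)$\Rightarrow$(c), we check that the four replaced rules are admissible in \pOLf. The rule $(\DD_i)$ is $(\DD_i^0)$ followed by $(\RR\ua)$. The two contraction rules have a premise $\dn DD$, from which $(\DD_1^0)$ gives $\up{D,D}{}$. For $(\cw\ua)$, we continue with $(\cw_2)$ and $(\RR\ua)$. For $(\ua\cw)$, we apply $(\ua\RR)$ to $\up DA$, which is provable by induction on $A$: use $(\cw_1)$ and $(\RR\ua)$ if $A$ is storable, and $(\top\ua)$ or $({\wedge}\ua)$ otherwise.
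\end{proof}

\subsection{Cut Elimination}

A rule is \emph{admissible} if its conclusion is provable whenever its premises are. The ten rules listed below are those of~\cite[Section~3.2]{laurent}.

\begin{thm}[Cut Elimination]\label{thmcut}
The rules
\[
 \rul{\vdash A,B\qquad\vdash\neg B,C}{\vdash A,C}{}
 \qquad\text{and}\qquad
 \rul{\up{}{A,B}\qquad\up{}{\neg B,C}}{\up{}{A,C}}{}
\]
are admissible in \OL{} and in \OLf{} respectively, and the following rules are admissible in \pOLf:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ll|l|l}
 & \multicolumn{2}{c|}{\text{premises}} & \text{conclusion} & \text{condition}\\ \hline
 \vcut_1 & \up{A,X}{} & \up{C,\neg X}{} & \up{A,C}{} & \\
 \vcut_2 & \dn XA & \dn{\neg X}C & \dn CA & \text{$C$ synchronous}\\
 \vcut_3 & \up XA & \dn{\neg X}C & \up CA & \text{$C$ synchronous}\\
 \cut_1 & \up AB & \up C{\neg B} & \up{A,C}{} & \text{$B$ asynchronous or a variable}\\
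 \cut_2 & \up AB & \up{C,\neg B}{} & \up{A,C}{} & \\
 \cut_3 & \up AB & \dn{\neg B}C & \dn AC & \text{$B$ asynchronous}\\
 \cut_4 & \up AB & \dn C{\neg B} & \up{A,C}{} & \text{$B$ asynchronous or a variable}\\
 \cut_5 & \up AB & \up{\neg B}C & \up AC & \\
 \cut_0 & \up{}{A,B} & \up{}{C,\neg B} & \up{}{A,C} & \\
 \cut_0' & \up{}{A,B} & \up C{\neg B} & \up CA &
\end{array}
\]
\end{thm}

\begin{proof}
For each of these rules, if the premises are provable then the conclusion is valid, by soundness and~\eqref{eqtrans}. Theorem~\ref{thmequiv} thus settles the cases of \OL{} and \OLf.

We turn to \pOLf. In each of its rules, and in each of the ten cuts, a formula on the left of the arrow in the conclusion is explicitly storable or is on the left of the arrow in a premise. Such formulas are therefore storable in all provable sequents, and in the conclusion of any cut with provable premises. So the eight cuts whose conclusion has the arrow $\Uparrow$ are covered by the following fact.
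\begin{quote}
$(*)$ A valid $\Uparrow$-sequent with only storable formulas on the left of the arrow is provable.
\end{quote}
Indeed, if $(A,B)$ is valid, then $\up{}{A,B}$ is provable by Theorem~\ref{thmequiv}. When $A$ is storable, this sequent can only come from $\up AB$, by $(\ua\RR)$. When $B$ is storable too, the latter can only come from $\up{A,B}{}$, by $(\RR\ua)$.

The remaining rules $(\vcut_2)$ and $(\cut_3)$ are the cases $(P,Q,E)=(X,C,A)$ and $(P,Q,E)=(\neg B,A,C)$ of a second fact.
\begin{quote}
$(**)$ Let $P$ be synchronous, $Q$ storable and $(\neg P,Q)$ valid. If $\dn PE$ is provable, then so is $\dn QE$.
\end{quote}
We argue by induction on $E$. Since $P$ is synchronous, $\dn PE$ does not come from $(\ax_v)$. If it comes from $(\vee_i)$, we apply the induction hypothesis and then the same rule. If it comes from $(\RR\da)$, then $E$ is asynchronous. The pair $(Q,E)$ is valid by soundness and~\eqref{eqtrans}, so $(*)$ gives $\up QE$ and $(\RR\da)$ gives $\dn QE$.
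\end{proof}

\section{Counter-Models from Proof Search}\label{seccounter}

Orthologic is known to have the finite model property~\cite{goldblatt}. The conclusion of~\cite{laurent} asks about recovering a finite counter-model when a search for a proof fails. For an exhaustive forward search in \OLf, the syntactic model does this.

\begin{prop}[Counter-Models]
Suppose that $\up{}{A,B}$ is not provable in \OLf, and let $n$ be the total size of $A$ and $B$. One can compute, in time polynomial in $n$, an orthoframe with at most $n$ points and a valuation in its closed sets such that $\sem A^\perp\not\subseteq\sem B$.
\end{prop}

\begin{proof}
Let $S$ be the set of sub-formulas of $A$ and $B$. By Theorem~\ref{thmcomp}, the syntactic model over $S$ refutes $(A,B)$, and it has at most $n$ points. There are at most $3n^2$ sequents of \OLf{} with formulas in $S$. Each is the conclusion of a bounded number of rule instances, whose premises again have their formulas in $S$. Applying these instances until nothing new appears finds the provable ones in polynomial time. They determine $W$ and $\orth$, and hence the valuation, as $\Dn(X)=\{\neg X\}\cap W$.
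\end{proof}

\begin{exa}[Orthomodularity]
Let $D=X\vee Y$ and $B=X\vee(\neg X\wedge D)$. The orthomodular law $D\leq B$ corresponds to the pair $(\neg X\wedge\neg Y,B)$. The model over its sub-formulas has the six points $X$, $Y$, $\neg X$, $\neg Y$, $D$ and $B$, and its orthogonal pairs are, up to symmetry:
\[
 \neg X\orth X,\qquad \neg X\orth D,\qquad \neg X\orth B,\qquad \neg Y\orth Y,\qquad \neg Y\orth D .
\]
We find $\sem X=\{\neg X\}$, $\sem Y=\{\neg Y\}$, $\sem D=\{\neg X,\neg Y\}$ and $\sem{\neg X}=\{X,D,B\}$. Hence $\sem{\neg X\wedge D}$ is empty, and $\sem B=\{\neg X\}$ does not contain $\sem D$.
\end{exa}

\section{Conclusion}

The completeness of \OLf{} comes down to one model and two inductions on formulas (Sections~\ref{secmodel} and~\ref{seccomp}). This reverses the order of dependencies in~\cite{laurent}: the completeness of \OL{} and \pOLf{} and the ten cut rules, which were the steps towards the result, become consequences of it.

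As with other semantic proofs, what we establish about cut is its admissibility, and no reduction steps on derivations are exhibited. For questions about the computational behaviour of cuts, the reductions of~\cite{laurent} remain the natural starting point.

\end{document}
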